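\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Der}{\operatorname{Der}}
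\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Irreducible Harish-Chandra modules]{Classification of irreducible Harish-Chandra modules over the derivation Lie algebras of arbitrary quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C_q$ be any quantum torus in $d>1$ variables. We classify the irreducible weight modules with finite dimensional weight spaces over the Lie algebra $\Der(\C_q)$. This removes both hypotheses of a theorem of Liu and Zhao: the entries of $q$ need not be roots of unity, and the modules need not be bounded. Each module is of highest weight type or is a sub-quotient of a tensor module $\V^\alpha(V,W)$. Here $V$ is a finite dimensional irreducible $\gl_p$-module, $p$ is the Krull dimension of the center of $\C_q$, and $W$ is a graded-irreducible module over the derived Lie algebra of a simple quotient of $\C_q$. We determine which highest weights and which $W$ occur.
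\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

Fix an integer $d>1$ and a complex $d\times d$ matrix $q=(q_{ij})$ with $q_{ii}=1$ and $q_{ij}q_{ji}=1$. This paper is about representations of the Lie algebra $\Der(\C_q)$ of derivations of the quantum torus $\C_q$. Quantum tori coordinatize extended affine Lie algebras of type $A$, see \cite{BGK}. The structure of $\Der(\C_q)$ depends strongly on $q$. For commutative $\C_q$ it is the Witt algebra $\W_d$. For simple $\C_q$ it is spanned by the inner derivations and $d$ degree derivations. In general the center of $\C_q$ is a Laurent polynomial algebra in $p\le d$ variables, and $\Der(\C_q)$ contains $\W_p$ as well as the inner derivations.

Irreducible Harish-Chandra modules, that is, irreducible weight modules with finite dimensional weight spaces, were classified for $\W_1$ by Mathieu \cite{M}. Billig and Futorny \cite{BF} settled the case of $\W_d$. They combined the description of supports by Mazorchuk and Zhao \cite{MZ} with a covering technique, which reduces bounded modules to the modules studied by Eswara Rao \cite{E} and Billig \cite{B}. See \cite{GLZ,P} for extended Witt algebras and full toroidal Lie algebras.

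Tensor modules over $\Der(\C_q)$ were introduced by Lin and Tan \cite{LT1}. For rational $q$, meaning that all $q_{ij}$ are roots of unity, Liu and Zhao built a larger family $\V^\alpha(V,W)$ in \cite{LZ1}. They proved in \cite[Theorem 2.5]{LZ2} that every irreducible bounded module is a sub-quotient of a member of this family. Xu \cite{X} studied bounded modules further, again for rational $q$. For $d=2$ and $q$ not rational, Eswara Rao and Zhao \cite{EZ} studied highest weight modules over a central extension, and Lin and Tan \cite{LT2} treated its Harish-Chandra modules of nonzero level and of generalized highest weight.

Here we classify all irreducible Harish-Chandra modules over $\Der(\C_q)$, for all $d$ and all $q$. See Theorems \ref{main}, \ref{bounded} and \ref{unbounded}. For rational $q$, the modules missing from \cite{LZ2} are of highest weight type. For all other $q$, every module on which the inner derivations act nontrivially is a tensor module $\V^\alpha(V,W)$. It is bounded exactly when $W$ is given by left multiplication, right multiplication or a twisted adjoint action. Unbounded ones exist exactly when $\C_q$ contains a rational subtorus of rank $d-1$.

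Several of our tools are borrowed. The covers and differentiators come from \cite{BF}, and the idea of covering by an ideal comes from \cite{LZ2}. Lemma \ref{ZD} follows the method of \cite{B}. Bounding one weight space by finitely many others is standard, see \cite{MZ}; we apply this to a module and its dual together. Passing from difference operators to infinite matrices goes back to Kac and Radul \cite{KR}. Chen, Chen, Liu and Su \cite{CCLS} recently used finitary matrices to classify bounded modules over differential operators on the circle, and Lemmas \ref{steinberg} and \ref{two} have counterparts in their work.

We write $\Z$, $\R$, $\C$ and $\C^*$ for the integers, the real numbers, the complex numbers and the nonzero complex numbers. The enveloping algebra of a Lie algebra $\fg$ is $\cU(\fg)$. A module is trivial if the Lie algebra acts by zero, and an ideal is cofinite if it has finite codimension.

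\section{Notation and the main results}

This section introduces the modules, recalls the results that we quote, and states the classification.

Let $(u|v)=u^Tv$ for $u,v\in\C^d$. The quantum torus $\C_q$ is generated by $t_1^{\pm1},\dots,t_d^{\pm1}$ with $t_it_j=q_{ij}t_jt_i$. It has a basis of monomials $t^n$, $n\in\Z^d$, and $t^nt^m=f(n,m)t^mt^n$ for an alternating bicharacter $f$. Put
$$R=\{r\in\Z^d\mid f(r,\Z^d)=1\},\qquad \Gamma=\Z^d/R.$$
Then $f$ is nondegenerate on $\Gamma$. We say that $f$ is {\em torsion} on a subgroup if all its values there are roots of unity. The matrix $q$ is {\em rational} if $f$ is torsion on $\Z^d$, or equivalently if $\Gamma$ is finite. Otherwise it is {\em irrational}.

Rescale the monomials so that $t^rt^n=t^{r+n}$ for $r\in R$ and $n\in\Z^d$. The algebra $B=\C_q/(t^r-1\mid r\in R)$ has a basis $X^n$, $n\in\Gamma$, formed by the images of the monomials. Nonzero multiples of $t^n$ or $X^n$ are also called monomials. Let
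$$\fb=[B,B]=\Span\{X^n\mid 0\neq n\in\Gamma\}.$$
We regard $\fb$-modules as modules over the Lie algebra $B=\fb\oplus\C1$ on which $1$ acts by zero.

Write $\D=\Der(\C_q)$. By \cite[Lemma 2.48]{BGK}, $\D=\bigoplus_{n\in\Z^d}\D_n$, where $\D_s=\C\ad t^s$ for $s\notin R$, and $\D_r=\{D(u,r)\mid u\in\C^d\}$ for $r\in R$. Here $D(u,r)t^n=(u|n)t^{n+r}$. We abbreviate $\ad t^s$ to $t^s$. The inner derivations form an ideal $\C_q'$, and
\begin{align*}
[D(u,r),t^s]&=(u|s)t^{r+s},\\
[D(u,r),D(u',r')]&=D\big((u|r')u'-(u'|r)u,\,r+r'\big).
\end{align*}
Weights are taken with respect to $\fh=\D_0$ and are viewed as vectors in $\C^d$. The {\em support} of a module is its set of weights. A graded module is {\em quasifinite} if its components are finite dimensional, and {\em bounded} if their dimensions are bounded. It is {\em graded-irreducible} if it is nonzero and has no nonzero proper graded submodule. A {\em shift} is a translation of the grading.

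For a subgroup $G\subset\Z^d$, let $R_G=R\cap G$ and $\bar G=G/R_G\subset\Gamma$. Put
$$\D_G=\bigoplus_{n\in G}\D_n,\qquad Z_G=\bigoplus_{r\in R_G}\C t^r,\qquad \fb_G=\bigoplus_{0\ne n\in\bar G}\C X^n.$$
Note that $\D/\C_q'\cong\D_R$. Let $\gl_G$ be the general linear Lie algebra of the subspace $\C R_G\subset\C^d$. It is spanned by the restrictions of the matrices $ru^T$ with $r\in R_G$ and $u\in\C^d$.

\begin{definition}
A $Z\D_G$-module is a module over the Lie algebra $\D_G$ and over the unital algebra $Z_G$ such that $\xi(zv)=\xi(z)v+z\xi v$ for all $\xi\in\D_G$ and $z\in Z_G$.
\end{definition}

We extend the construction of \cite{LZ1} as follows. Let $\alpha\in\C^d$, let $V$ be a finite dimensional irreducible $\gl_G$-module, and let $W$ be a $\bar G$-graded-irreducible $\fb_G$-module. Then
$$\V_G^\alpha(V,W)=\bigoplus_{n\in G}V\otimes W_{\bar n}\otimes t^n$$
is a $Z\D_G$-module. The algebra $Z_G$ multiplies the last factor, and
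\begin{align*}
t^s(v\otimes w\otimes t^n)&=v\otimes X^{\bar s}w\otimes t^{n+s},\\
D(u,r)(v\otimes w\otimes t^n)&=\big((u|\alpha+n)v+(ru^T)v\big)\otimes w\otimes t^{n+r}
\end{align*}
for $s\in G\setminus R$ and $r\in R_G$. Whenever this notation is used, $\alpha$, $V$ and $W$ are as above. We omit the subscript if $G=\Z^d$. For commutative $\C_q$ these are the usual tensor modules over $\W_d$.

We will use the following facts about the Witt algebras $\W_p$, $p\ge1$. Part (a) is a consequence of the classification in \cite{BF}, part (b) is \cite[Corollary 3.4]{BF}, and part (c) is \cite[Theorem 2]{B}. The numbering is that of the arXiv versions.

\begin{theorem}\label{known}
{\rm(a)} An irreducible bounded $\W_p$-module is a sub-quotient of a tensor module. The support of a nontrivial irreducible Harish-Chandra $\W_p$-module contains all but at most one point of a coset of a subgroup of rank $p-1$.

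{\rm(b)} Let $e_i$ be the basis of $\W_1$ with $[e_i,e_j]=(j-i)e_{i+j}$. For each $\ell$ there is $l$ such that the elements
$\Omega_{k,s}=\sum_{i=0}^l(-1)^i\binom li e_{k-i}e_{s+i}$, $k,s\in\Z$,
annihilate every bounded $\W_1$-module of length at most $\ell$.

{\rm(c)} Suppose that a Harish-Chandra $\W_p$-module has a compatible action of the Laurent polynomials. Then on each weight space the operator $t^{-r}\circ D(u,r)$ is a polynomial function of $r$.
\end{theorem}

Next we recall modules of highest weight type. Let $\fg$ be a Lie algebra graded by an abelian group, and let $\phi$ be a homomorphism from that group onto $\Z$. The {\em level} $\fg(j)$ is the sum of the $\fg_n$ with $\phi(n)=j$, and similarly for modules. Given a $\fg(0)$-module $T$, let the positive levels act on $T$ by zero, induce to $\fg$, and divide by the largest $\Z$-graded submodule that meets $T$ trivially. We call the result $L_\phi(T)$. If $T$ is graded-irreducible, then $L_\phi(T)$ is the unique graded-irreducible module with top level $T$.

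Finally we describe some $\fb$-modules for irrational $q$. Let $\chi:\Gamma\to\C^*$ be a character. The $\Gamma$-graded modules $B_+$, $B_-$ and $B_\chi$ are the space $B$, with $X^n$ acting respectively by
$$w\mapsto X^nw,\qquad w\mapsto -wX^n,\qquad w\mapsto X^nw-\chi(n)wX^n.$$
Twists of the last kind occur in \cite{LT1}.

Suppose that $\phi:\Gamma\to\Z$ is surjective and that $f$ is torsion on $\Gamma_0=\ker\phi$. The radical $\Gamma_1$ of $f$ on $\Gamma_0$ has finite index in $\Gamma_0$, and the center of $B(0)$ is $Z_0=\Span\{X^n\mid n\in\Gamma_1\}$. For a monomial $y\in B(-1)$, the automorphism $\tau(c)=ycy^{-1}$ of $Z_0$ does not depend on $y$. We have $\tau(X^n)=\theta(n)X^n$, where the character $\theta$ of $\Gamma_1$ is injective because $f$ is nondegenerate.

\begin{definition}
A finite dimensional irreducible $\fb(0)$-module $U$ is admissible if $(1-\tau)(\fa)$ annihilates $U$ for some cofinite ideal $\fa$ of $Z_0$.
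\end{definition}

If we identify $Z_0$ with the group algebra of $\Gamma_1$, the condition says that each nonzero $n\in\Gamma_1$ acts by $g(n)/(1-\theta(n))$, where $g$ is an exp-polynomial function with $g(0)=0$. There is no condition on the action of $[B(0),B(0)]$. The {\em loop module} $U\otimes\C[\Gamma_0]$ is the $\Gamma_0$-graded $\fb(0)$-module with $X^m(u\otimes e^n)=X^mu\otimes e^{m+n}$.

We can now state our results.

\begin{theorem}\label{main}
Let $q$ be arbitrary. Put $\Lambda=\Z^d$ if $q$ is rational and $\Lambda=R$ otherwise, so that $\D_\Lambda$ is a quotient of $\D$. The irreducible Harish-Chandra $\Der(\C_q)$-modules are exactly the following:
\begin{itemize}
\item[(a)] the irreducible sub-quotients of $\V^\alpha(V,W)$ with $W$ quasifinite;
\item[(b)] the $\D_\Lambda$-modules $L_\phi(T)$, where $\phi:\Lambda\to\Z$ is surjective with kernel $G$, and $T$ is an irreducible sub-quotient of $\V_G^\alpha(V,W)$ with $W$ finite dimensional.
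\end{itemize}
The bounded ones are those in {\rm(a)} with $W$ bounded. If $W$ is nontrivial, then $\V^\alpha(V,W)$ is itself irreducible.
\end{theorem}

For rational $q$, the algebra $\fb$ is a special linear Lie algebra, and the modules $W$ in (a) are known from \cite{EK}. The next two theorems list them in all other cases.

\begin{theorem}\label{bounded}
Let $q$ be irrational. Up to shift, the bounded $\Gamma$-graded-irreducible $\fb$-modules are exactly the trivial module $\C$, the adjoint module $\fb$, the modules $B_+$ and $B_-$, and the modules $B_\chi$ with $\chi$ not of the form $f(n,\cdot\,)$.
\end{theorem}

\begin{theorem}\label{unbounded}
Let $q$ be irrational. Let $\phi:\Gamma\to\Z$ be surjective with $f$ torsion on $\Gamma_0=\ker\phi$, and let $U$ be a nontrivial admissible $\fb(0)$-module. Then $U\otimes\C[\Gamma_0]$ is a finite direct sum of shifts of one graded-irreducible module $T$, and $L_\phi(T)$ is quasifinite and unbounded. Up to shift, every unbounded quasifinite $\Gamma$-graded-irreducible $\fb$-module arises in this way.
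\end{theorem}

\begin{corollary}\label{cor}
Let $q$ be irrational. There is an unbounded irreducible Harish-Chandra $\Der(\C_q)$-module $M$ with $\C_q'M\ne0$ if and only if $f$ is torsion on some subgroup of $\Z^d$ of rank $d-1$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

We first treat bounded modules over $\D_G$, for any subgroup $G$. Write $Z=Z_G$. Choose a basis $h_1,\dots,h_p$ of $R_G$ and vectors $u_i$ with $(u_i|h_j)=\delta_{ij}$. Then $\D_G=\W\oplus\K$, where $\W=\bigoplus_iZD(u_i,0)\cong\W_p$ and $\K$ is the ideal of derivations in $\D_G$ that vanish on $Z$. The ideal $\K$ is spanned by the $t^s$ and by the $D(u,r)$ with $(u|R_G)=0$. It is a $Z$-module, and
\begin{equation}\label{leibniz}
[\xi,z\eta]=\xi(z)\eta+z[\xi,\eta]\qquad(\xi,\eta\in\D,\ z\in Z).
\end{equation}

\begin{lemma}\label{ZD}
{\rm(a)} The $Z\D_G$-module $\V_G^\alpha(V,W)$ is irreducible. If $W$ is nontrivial, it is irreducible over $\D_G$.

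{\rm(b)} Every irreducible weight $Z\D_G$-module with finite dimensional weight spaces is isomorphic to some $\V_G^\alpha(V,W)$.
\end{lemma}

\begin{proof}
Let $Y=\bigoplus_{n\in G}Y_{\alpha+n}$ be a $Z\D_G$-module, and let $\fm\subset Z$ be the ideal generated by all $t^r-1$. The space $\bar Y=Y/\fm Y$ is $\bar G$-graded, and each map $Y_{\alpha+n}\to\bar Y_{\bar n}$ is bijective. The Lie algebra $\fp=\fm\W\oplus\K$ acts on $\bar Y$. Since $D(u,r)=D(u,0)+(t^r-1)D(u,0)$, the module $Y$ is determined by $\alpha$ and $\bar Y$, and its submodules correspond to the graded $\fp$-submodules of $\bar Y$.

The subspace $\fp_+=\fm^2\W\oplus\fm\K$ is an ideal of $\fp$, and
$$\fp/\fp_+\cong\gl_G\oplus\big((\fh\cap\K)\ltimes\fb_G\big),\qquad (t^r-1)D(u,0)\mapsto ru^T.$$
The algebra $\fh\cap\K$ acts by scalars on each component of $\bar Y$.

(a) Here $\bar Y=V\otimes W$ is graded-irreducible, which proves the first claim. Also $z(\eta v)=(z\eta)v=\eta(zv)$ for $\eta\in\K$. So the vectors killed by $\K$ form a $Z\D_G$-submodule, which is zero if $W$ is nontrivial. In that case, for any nonzero $\D_G$-submodule $Y'$, the space $\K Y'\subset Y'$ is a nonzero $Z\D_G$-submodule. Hence $Y'=Y$.

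(b) We show that $\fp_+\bar Y=0$, and may assume $p\ge1$. By Theorem \ref{known}(c), each component of $\bar Y$ is killed by $\fm^k\W$ for some $k$. For $\eta\in\K$ we have
$$[zD(u_1,0),t^{h_1}\eta]-[zt^{h_1}D(u_1,0),\eta]=zt^{h_1}\eta.$$
So for given $m,n\in\bar G$ and large $k$, the part of $\fm^k\K$ of degree $m$ also kills $\bar Y_n$.

Let $\epsilon=\sum_i(t^{h_i}-1)D(u_i,0)$. Then $\ad\epsilon$ acts by $j-1$ on $\fm^j\W/\fm^{j+1}\W$ and by $j$ on $\fm^j\K/\fm^{j+1}\K$. For $c\in\R$, let $F^c$ be the sum of the generalized eigenspaces of $\epsilon$ on $\bar Y$ whose eigenvalues have real part at least $c$. By the above, $\fp F^c\subset F^c$ and $\fp_+F^c\subset F^{c+1}$. Each $F^c$ is $0$ or $\bar Y$, so all eigenvalues have the same real part. Hence $\fp_+\bar Y=0$.

Now $\bar Y$ is graded-irreducible over $\gl_G\oplus\fb_G$. Take an irreducible $\gl_G$-submodule $V$ of a component. Then $\bar Y\cong V\otimes W$ with $W=\Hom_{\gl_G}(V,\bar Y)$.
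\end{proof}

The boundedness of the cover in \cite{LZ2} relies on the finiteness of $\Gamma$. The next proof avoids this by finding one recurrence that all elements of the cover satisfy.

\begin{theorem}\label{cover}
Every irreducible bounded weight $\D_G$-module $T$ is a sub-quotient of some $\V_G^\alpha(V,W)$ with $W$ bounded.
\end{theorem}

\begin{proof}
If $\K T=0$, this is clear for $p=0$, and it is Theorem \ref{known}(a) for $p\geq1$. So assume $\K T=T$. Let $K$ bound the dimensions of the weight spaces.

The space $\Hom(Z,T)$ is a $Z\D_G$-module under $(z\psi)(z')=\psi(zz')$ and $(\xi\psi)(z)=\xi\psi(z)-\psi(\xi(z))$. Let $\widehat T$ be the span of the maps $\psi_{\eta,v}:z\mapsto(z\eta)v$, for $\eta\in\K$ and $v\in T$. By \eqref{leibniz},
$$z\psi_{\eta,v}=\psi_{z\eta,v},\qquad \xi\psi_{\eta,v}=\psi_{[\xi,\eta],v}+\psi_{\eta,\xi v}.$$
So $\widehat T$ is a weight $Z\D_G$-module, and $\pi(\psi)=\psi(1)$ is a $\D_G$-homomorphism onto $T$.

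\medskip\noindent{\bf Claim:} $\widehat T$ is bounded.\medskip

Let $(u,h)$ be one of the pairs $(u_j,h_j)$. The elements $e_i=D(u,ih)$ span a copy of $\W_1$. Each $\W_1$-module $\bigoplus_iT_{\lambda+ih}$ has length at most $2K$, since by \cite{M} a nontrivial irreducible bounded $\W_1$-module contains every nonzero weight of its coset. So the $\Omega_{k,s}$ of Theorem \ref{known}(b) annihilate $T$ for some $l$ depending only on $K$.

Let $\eta\in\K$ have degree $n$, and put $\eta_j=t^{jh}\eta$. Then
$$[\Omega_{k,s},\eta_j]=\big((u|n)+j\big)\sum_{i=0}^l(-1)^i\binom li\big(\eta_{k+j-i}e_{s+i}+e_{k-i}\eta_{s+j+i}\big).$$
Fix $m\in\Z$ and take $j=m-k-s$. For each $k$ and all but at most one $s$, we get
$$\sum_i(-1)^i\binom li e_{k-i}\eta_{m-k+i}=-\sum_i(-1)^i\binom li\eta_{m-s-i}e_{s+i}\quad\text{on }T.$$
So the left side does not depend on $k$. Subtract its values at $k$ and $k-1$. Since $m$ and $\eta$ are arbitrary, we obtain
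\begin{equation}\label{rec}
\sum_{i=0}^{l+1}(-1)^i\binom{l+1}i e_{k-i}\,\psi(t^{r+ih})=0\qquad(\psi\in\widehat T,\ r\in R_G,\ k\in\Z).
\end{equation}

Let $\psi\in\widehat T_\lambda$ and $r=\sum r_jh_j$. Then $\psi(t^r)\in T_{\lambda+r}$, where $D(u_j,0)$ acts by $(u_j|\lambda)+r_j$. Choose a set $I_j$ of $l+1$ consecutive integers such that this scalar is nonzero for $r_j\notin I_j$. Use \eqref{rec} with $k=0$ and $k=l+1$, in one direction $h_j$ at a time. It shows that $\psi=0$ if $\psi(t^r)=0$ on the box $I_1\times\dots\times I_p$. Thus $\dim\widehat T_\lambda\le K(l+1)^p$, and the Claim holds.

Fix $\lambda$ with $T_\lambda\ne0$. Since $\psi(z)=\pi(z\psi)$, every nonzero $Z\D_G$-submodule $Y$ of $\widehat T$ maps onto $T$, so $Y_\lambda\neq0$. Choose $Y$ with $\dim Y_\lambda$ minimal. The submodule generated by $Y_\lambda$ is then irreducible, and Lemma \ref{ZD}(b) applies to it.
\end{proof}

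Now let $M$ be an unbounded irreducible Harish-Chandra $\D$-module. We distinguish two cases, and in each we define a Lie algebra $\fg$ graded by a lattice $\Pi$.
\begin{itemize}
\item[(I)] $q$ is rational or $\C_q'M=0$. Then $M$ is a $\D_\Lambda$-module and $R\ne0$. Put $\fg=\D_\Lambda$ and $\Pi=\Lambda$.
\item[(II)] $q$ is irrational and $\C_q'M\ne0$. Put $\fg=\C_q'$ and $\Pi=\Z^d$.
\end{itemize}
In both cases $\fg$ kills no nonzero vector of $M$. The support of $M$ lies in a coset of $\Pi$, which we identify with $\Pi$.

There is a finite set $F\subset\Pi$ such that
\begin{equation}\label{gen}
\fg_{m+n}=\sum_{s\in F}[\fg_{m+s},\fg_{n-s}]\qquad(m,n\in\Pi).
\end{equation}
Indeed, if $m+n\notin R$, then $f(m+s,m+n)\ne1$ for $s=0$ or for some basis vector $s$, and this $s$ suffices. If $m+n\in R$, only Case (I) matters. There we choose $s$ among representatives of $\Lambda/R$ with $m+s\in R$. For a fixed $0\neq h\in R$, the brackets $[D(u,m+s),D(u,n-s)]$ and $[D(u,m+s+h),D(u,n-s-h)]$ differ by $2(u|h)D(u,m+n)$, and these elements span $\fg_{m+n}$.

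\begin{lemma}\label{half}
There is a nonzero homomorphism $\phi:\Pi\to\R$ that is bounded above on the support of $M$, and such that $\dim M_\mu$ is bounded on each set $\{\mu\mid\phi(\mu)\ge c\}$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $\Pi_\R=\Pi\otimes\R$. Choose $\kappa>0$ so that every point is within $\kappa$ of $\Pi$, and put $\delta=2\kappa+2\max_{s\in F}|s|$. For $v\in M$ let
$$\cN(v)=\{\xi\in\Pi_\R\mid \fg_nv=0\text{ for all }n\in\Pi\text{ with }|n-\xi|\le\delta\}.$$
This set is open, as $\Pi$ is discrete. It is also closed under addition. To see this, let $\xi,\xi'\in\cN(v)$ and $n=\xi+\xi'+\beta\in\Pi$ with $|\beta|\le\delta$. Choose $m\in\Pi$ within $\kappa$ of $\xi+\beta/2$. Then $\fg_{m+s}$ and $\fg_{n-m-s}$ kill $v$ for all $s\in F$, so $\fg_nv=0$ by \eqref{gen}.

It follows that $\cC(v)=\R_{>0}\cN(v)$ is an open convex cone. Moreover, $\xi\in\cC(v)$ if and only if there is $\varepsilon>0$ such that $\fg_nv=0$ whenever $|n-t\xi|<t\varepsilon$ and $t$ is large. This description gives $\cC(v)\subset\cC(yv)$ for homogeneous $y\in\D$, and $\cC(v)\cap\cC(v')\subset\cC(v+v')$. As $M$ is irreducible, $\cC(v)$ is the same cone $\cC$ for all $v\ne0$. Since $\fg v\ne0$, we have $0\notin\cC$. Let $\cC^*$ be the corresponding cone for the irreducible module $\bigoplus_\mu M_\mu^*$.

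Put $b(\lambda)=d\sum_{|\nu-\lambda|\le\delta}\dim M_\nu$. If $\lambda-\mu\notin\cC$, the spaces $\fg_{\nu-\mu}$ with $|\nu-\lambda|\le\delta$ have zero common kernel in $M_\mu$. Hence
\begin{equation}\label{inj}
\dim M_\mu\le b(\lambda)\qquad\text{if }\lambda-\mu\notin\cC.
\end{equation}
The same argument for the dual module gives
\begin{equation}\label{surj}
M_\mu=\sum_{|\nu|\le\delta}\fg_{\mu-\nu}M_\nu\qquad\text{if }\mu\notin\cC^*.
\end{equation}

Since $M$ is unbounded, there is $\xi\in\Pi$ with $\dim M_{-\xi}>b(0)$. By \eqref{inj} and \eqref{surj}, $\xi\in\cC$ and $-\xi\in\cC^*$. Let $\lambda=k\xi$ with $k$ large, and let $|\mu-\lambda|\le\delta$. Then $-\mu\in\cC^*$, so $\mu\notin\cC^*$ by convexity. Also $\fg_{\mu-\nu}M_\nu=0$ for $|\nu|\le\delta$, because $\xi\in\cC$ and these $M_\nu$ are finite dimensional. So $b(\lambda)=0$ by \eqref{surj}, and the support of $M$ lies in $\lambda-\cC$ by \eqref{inj}.

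Choose a linear form $\phi$ that is positive on $\cC$. It is bounded above on the support. For any $\lambda'\in\Pi$, \eqref{inj} gives $\dim M_\mu\le b(\lambda')$ whenever $\phi(\mu)\ge\phi(\lambda')$.
\end{proof}

\begin{lemma}\label{rational}
After rescaling, $\phi(\Pi)=\Z$. In Case {\rm(II)}, $f$ is torsion on $\ker\phi$, and $R\subset\ker\phi$.
\end{lemma}

\begin{proof}
In Case (I), $R$ has finite index in $\Pi$. The support of $M$ is infinite, so some weight is nonzero on the Cartan subalgebra of the Witt algebra $\W\subset\D_R$. A vector of that weight generates a $\W$-module with a nontrivial irreducible Harish-Chandra quotient. By Theorem \ref{known}(a), $\phi$ vanishes on a subgroup of corank one.

Consider Case (II). Suppose that $\phi(\Z^d)$ is dense in $\R$, or that $f$ is not torsion on $\ker\phi$. Then there are $a,b\in\Z^d$ with $|\phi(a)|$ and $|\phi(b)|$ as small as we wish and with $f(a,b)$ not a root of unity. In the dense case, this holds because the $n$ with $|\phi(n)|<\varepsilon$ generate $\Z^d$.

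Let $\C_q$ act on $M$ through $\ad$. Fix $v\in M_\mu$ and $s_0$ with $t^{s_0}v\ne0$. Choose $c>0$ such that $t^nv=0$ for $\phi(n)\ge c$. Put $c'=|\phi(s_0)|+\max_F|\phi|+1$, choose $m$ with $\phi(m)\ge c+c'+1$, and put $K=\dim M_{\mu-2m}+3$. Now take $a,b$ as above with $|\phi(a)|,|\phi(b)|\le1/(4K|F|)$.

Write $x=t^a$, $y=t^{-m}$ and $\omega=f(a,2m)$. The vectors $w_i=(yx^i)\cdot\big((x^{-i}y)\cdot v\big)$, $1\le i\le K$, lie in $M_{\mu-2m}$. So there are scalars $c_i$, not all zero, with
$$\sum c_iw_i=0,\qquad \sum c_i=\sum c_i\omega^i=0.$$
Let $\phi(s)\ge-c'$, and put $g=t^{2m+s}$, $\beta=f(s,m)$ and $\zeta=f(a,s)$. The monomials of degrees $2m+s$ and $m+s\pm ia$ kill $v$. Therefore
$$gw_i=[[g,yx^i],x^{-i}y]v=(1-\beta\omega^i\zeta^i)(1-\beta\zeta^{-i})\,(gy^2)v.$$
Summing with the coefficients $c_i$ gives $P(\zeta)t^sv=0$, where $P(\zeta)=\sum c_i(\omega^i\zeta^i+\zeta^{-i})$. The Laurent polynomial $P$ is nonzero and has at most $2K$ roots.

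As $f(a,b)$ is not a root of unity, there is $0\le k\le4K|F|$ such that none of the numbers $f(a,kb+s)$ and $f(a,s_0-kb-s)$, $s\in F$, is a root of $P$. Then all $t^{kb+s}$ and $t^{s_0-kb-s}$ kill $v$. By \eqref{gen}, $t^{s_0}v=0$, a contradiction.

Finally, if $\phi(R)\ne0$, then $f$ is torsion on the finite index subgroup $R+\ker\phi$. This is impossible for irrational $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Bounded modules are covered by Theorem \ref{cover}, and the last assertion by Lemma \ref{ZD}(a). Let $M$ be unbounded, take $\phi$ from Lemmas \ref{half} and \ref{rational}, and put $G=\ker\phi$. The top level $T$ of $M$ is a bounded $\D_G$-module. By the PBW theorem it is irreducible and $M\cong L_\phi(T)$. By Theorem \ref{cover}, $T$ is a sub-quotient of some $\V^\alpha_G(V,W')$ with $W'$ bounded.

In Case (I) the group $\bar G$ is finite, so $M$ is as in (b). In Case (II) we have $R_G=R$. Taking top levels in $\C_q'M=M$ gives $(\C_q'\cap\D_G)T=T$. So $W'$ is nontrivial, and $T=\V_G^\alpha(V,W')$ by Lemma \ref{ZD}(a). Let $W$ be the $\fb$-module $L_\phi(W')$. By the same lemma $\V^\alpha(V,W)$ is irreducible, and its top level is $T$. Hence it is isomorphic to $M$, and $W$ is quasifinite.

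Conversely, the modules in (a) are clearly Harish-Chandra modules. For (b) we use the argument of \cite{BB,BZ}. Since $L_\phi(T)$ is a sub-quotient of $L=L_\phi(\V_G^\alpha(V,W))$, it suffices to treat $L$. Each level of $\D_\Lambda$, and the top level of $L$, is a finitely generated $Z_G$-module. So a weight space of $L(-j)$, $j>0$, is spanned by finitely many families
$$w(r_1,\dots,r_k)=(t^{r_1}\xi_1)\cdots(t^{r_k}\xi_k)(t^{-r_1-\dots-r_k}v),\qquad r_i\in R_G,$$
where $k\le j$, the $\xi_i$ have negative level, and $v$ lies in the top level.

A vector of $L(-j)$ is determined by its images under products of homogeneous elements of positive level with total level $j$. By \eqref{leibniz} and the definition of $\V_G^\alpha(V,W)$, each such image of $w(r_1,\dots,r_k)$ is a polynomial of degree at most $2j$ in $r_1,\dots,r_k$. Hence $w$ is itself such a polynomial, and its values span a finite dimensional space.
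\end{proof}

\section{Proof of Theorem \ref{bounded}}

In this section $q$ is irrational, and $(W,\rho)$ is a nontrivial $\Gamma$-graded-irreducible $\fb$-module with $\dim W_n\le K$ for all $n$. Our main task is to show that $\cU(\fb)$ acts through its image in $B$, $B^{\rm op}$ or $B\otimes B^{\rm op}$.

Choose $a,b\in\Gamma$ with $f(a,b)$ not a root of unity. Put $x=X^a$, $\cO=\C[x^{\pm1}]$ and $Q=f(a,\Gamma)$. Then $B=\bigoplus_{\zeta\in Q}B^\zeta$, where $B^\zeta=\{y\mid xy=\zeta yx\}$. For $y\in B^\zeta$, $y'\in B^{\zeta'}$ and $p,p'\in\cO$,
\begin{equation}\label{br}
[yp,y'p']=yy'\,p(\zeta'x)p'(x)-y'y\,p'(\zeta x)p(x).
\end{equation}
In particular $[x^k,y]=(\zeta^k-1)yx^k$. Applying \eqref{gen} with $m$ a large multiple of $b$, we see:
\begin{itemize}
\item[$(*)$] Every monomial of $\fb$ is the bracket of monomials in $B^\zeta$ and $B^{\zeta'}$, for some $\zeta,\zeta'$ that are not roots of unity.
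\end{itemize}

For $j\in\Gamma/\Z a$ put $\widetilde W[j]=\prod_{n\in j}W_n$. Then $\widetilde W=\bigoplus_j\widetilde W[j]$ is a $\fb$-module in which $\fb$ kills no nonzero vector. Let $\Theta=\rho(x)\rho(x^{-1})$, and let $W_n^\times$ be the sum of its generalized eigenspaces in $W_n$ with nonzero eigenvalues. The operator $\rho(x)$ commutes with $\Theta$ and maps $W_n^\times$ bijectively onto $W_{n+a}^\times$. So for each $j$ there is a nonzero polynomial $P_j$ with
\begin{equation}\label{theta}
P_j(\Theta)\widetilde W[j]=0,\qquad \deg P_j\le K.
\end{equation}

\begin{lemma}
Some $\widetilde W[j]$ contains a common eigenvector $v$ of $\rho(\cO)$ with $\rho(x)v=v$.
\end{lemma}

\begin{proof}
If $W_n^\times\ne0$, the fixed vectors of $\rho(x)$ in $\prod_kW^\times_{n+ka}$ form a nonzero finite dimensional space. It is stable under the commuting operators $\rho(\cO)$, and we are done. So suppose that $\Theta^K=0$ on $W$.

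Let $\Delta=\ad\rho(x)\ad\rho(x^{-1})$. For $y\in B^\zeta$ we have $\Delta\rho(y)=c_\zeta\rho(y)$, where $c_\zeta=(\zeta-1)(\zeta^{-1}-1)$. Let $y\in B^\zeta$ and $y'\in B^{\zeta'}$ with $\zeta,\zeta'\ne1$. Define a linear map $\C[u_1,u_2,u_3,v_1,v_2,v_3]\to\End W$ by
$$\prod_iu_i^{k_i}v_i^{l_i}\mapsto A_1\rho(y)A_2\rho(y')A_3,\qquad A_i=\rho(x)^{k_i}\rho(x^{-1})^{l_i}.$$
It vanishes on the ideal generated by the $(u_iv_i)^K$ and by
$$(u_1-u_2)(v_1-v_2)-c_\zeta,\qquad (u_2-u_3)(v_2-v_3)-c_{\zeta'}.$$
At a zero of this ideal we have $u_iv_i=0$, $u_1v_2+u_2v_1\ne0$ and $u_2v_3+u_3v_2\ne0$. If $v_2=0$, then $u_1=u_3=0$. If $u_2=0$, then $v_1=v_3=0$. So by the Nullstellensatz the ideal contains a power of $(u_1-u_3)(v_1-v_3)$.

This means that a power of $\Delta$ kills $\rho(y)\rho(y')$, and likewise $\rho(y')\rho(y)$. Hence $\rho([y,y'])=0$ if $\zeta\zeta'\ne1$. By $(*)$, $\rho(B^\zeta)=0$ for all $\zeta\neq1$. By $(*)$ again, $W$ is trivial, a contradiction.
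\end{proof}

Fix such a $v$, and let $N=\cU(\fb)v\subset\widetilde W$. It is graded by $\Gamma/\Z a$.

\begin{lemma}\label{finite}
For a monomial $y\in B^\zeta$ with $\zeta\ne1$, the set $I_y=\{p\in\cO\mid\rho(yp)v=0\}$ is an ideal of codimension at most $2K$. For every $w\in N$ and $y\in B$, the space $\rho(y\cO)w$ is finite dimensional. The abelian Lie algebra $\cO$ acts locally finitely on $N$.
\end{lemma}

\begin{proof}
Let $\rho(x^{-1})v=cv$. Under the map $p\mapsto\rho(yp)v$, the operators $\rho(x)$ and $\rho(x^{-1})$ correspond to multiplication by $1+(\zeta-1)x$ and $c+(\zeta^{-1}-1)x^{-1}$. So $I_y$ is an ideal. By \eqref{theta} it contains the value of some $P_j$ at the product of these two elements. The product is nonconstant, so this value is a nonzero Laurent polynomial with exponents in $[-K,K]$. This proves the first claim.

Let $y''\in B^1$ be a monomial. We show that $\rho(y''\cO)v$ is finite dimensional. Multiplying by $x$ if necessary, assume $y''\in\fb$. By $(*)$, $y''=yy'$ for monomials $y\in B^{1/\zeta}$ and $y'\in B^\zeta$, with $\zeta$ not a root of unity. Take nonzero $p\in I_y$ and $p'\in I_{y'}$. By \eqref{br}, $v$ is killed by
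$$[yx^kp,y'p']=y''x^k(\zeta^kp_1-p_2),\qquad k\in\Z,$$
for fixed nonzero $p_1,p_2\in\cO$. For almost all $k$, the Laurent polynomials $\zeta^kp_1-p_2$ are nonzero and have the same highest and lowest exponents. So these brackets span a subspace of finite codimension in $y''\cO$.

By \eqref{br}, the vectors $w$ with all $\rho(y\cO)w$ finite dimensional form a submodule. It contains $v$, and hence $N$. Finally, if $N'\subset N$ is finite dimensional and $\rho(\cO)$-stable, so is $\rho(y\cO)N'$ for each monomial $y$. This gives the last claim.
\end{proof}

Thus $N=\bigoplus_\psi N_\psi$, where $\rho(x^k)$ has generalized eigenvalue $\psi_k$ on $N_\psi$.

Let $s\ne z$ be points of $\C^*$ in the same coset of $Q$, and let $y\in B^{s/z}$. Let $N'\subset N$ be finite dimensional and $\rho(\cO)$-stable. The $p\in\cO$ with $\rho(yp)N'=0$ form a cofinite ideal $I$. Define
$$E_{sz}(y)=\rho(yp_z)\quad\text{on }N',$$
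where $p_z\in\cO$ is congruent to $1$ to high order at $z$, and to $0$ to high order at the other zeros of $I$. This gives a well defined operator on $N$, linear in $y$. For $y\in B^\zeta$ with $\zeta\neq1$,
\begin{equation}\label{sum}
\rho(y)=\sum_{z\in\C^*}E_{\zeta z,z}(y),
\end{equation}
and the sum is finite on each vector. From $[x^k,y]=(\zeta^k-1)yx^k$ we get
\begin{equation}\label{shift}
E_{sz}(y)N_\psi\subset N_{\psi'},\qquad \psi'_k=\psi_k+s^k-z^k.
\end{equation}
We omit $y$ from the notation when a statement concerns all $y$.

\begin{lemma}\label{steinberg}
If $(s',z')\ne(z,s)$, then
\begin{equation}\label{st}
[E_{sz}(y),E_{s'z'}(y')]=\delta_{zs'}E_{sz'}(yy')-\delta_{z's}E_{s'z}(y'y).
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in N_\psi$, $\zeta=s/z$ and $\zeta'=s'/z'$. Take $N'$ containing $w$, $\rho(y\cO)w$ and $\rho(y'\cO)w$. The left side sends $w$ to $\rho([yp_z,y'p_{z'}])w$. Here we may require $p_z$ and $p_{z'}$ to agree with the indicator functions of $z$ and $z'$ to any order on any finite set. If $\zeta\zeta'\ne1$, the formula follows from \eqref{br}.

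If $\zeta\zeta'=1$, then $z\ne s'$ and $z'\ne s$. The bracket $[yp_z,y'p_{z'}]$ commutes with $x$, so the resulting vector lies in $N_\psi$. By \eqref{shift} it also lies in $N_{\psi'}$, where $\psi_k'-\psi_k=s^k+s'^k-z^k-z'^k$ is not identically zero. So it vanishes.
\end{proof}

We say that $w\in N$ is {\em supported} on a finite set $S\subset\C^*$ if $E_{sz}w=0$ whenever $s,z\notin S$.

\begin{lemma}\label{support}
The vector $v$ is supported on a finite set.
\end{lemma}

\begin{proof}
Write $\zeta_m=f(a,m)$. If $\zeta_m\ne1$, let $S_m$ be the set of zeros of $I_{X^m}$, so that $E_{\zeta_mz,z}(X^m)v\ne0$ exactly when $z\in S_m$. Otherwise let $S_m=\emptyset$. By Lemma \ref{finite}, $|S_m|\le2K$.

Let $z\in S_n$ and $\zeta_m\notin\{1,\zeta_n\}$. By \eqref{st}, $E_{\zeta_nz,z}(X^n)$ is a multiple of $[E_{\zeta_nz,\zeta_mz}(X^{n-m}),E_{\zeta_mz,z}(X^m)]$. Hence
\begin{equation}\label{either}
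z\in S_m\quad\text{or}\quad \zeta_nz\in\zeta_{n-m}S_{n-m}.
\end{equation}
The abelian group $\Gamma$ is amenable, so it has a translation invariant, finitely additive probability measure $\nu$ defined on all subsets. Put
$$g(z)=\nu\{m\mid z\in S_m\},\qquad g'(z)=\nu\{m\mid z\in\zeta_{-m}S_{-m}\}.$$
Both $\sum_zg(z)$ and $\sum_zg'(z)$ are at most $2K$. So the set $S$ of points where $g\ge1/2$ or $g'\ge1/2$ is finite. The $m$ excluded from \eqref{either} form two cosets of a subgroup of infinite index, so they have measure zero. Therefore $g(z)+g'(\zeta_nz)\ge1$ for $z\in S_n$, and one of $z$ and $\zeta_nz$ lies in $S$.
\end{proof}

\begin{lemma}\label{two}
Let $w\in N$ be supported on $S$. If $z_1,z_2\in S$ and $s_1,s_2\notin S$, then $E_{s_1z_1}E_{s_2z_2}w=0$ and $E_{z_1s_1}E_{z_2s_2}w=0$.
\end{lemma}

\begin{proof}
Let $w'=E_{s_1z_1}(y_1)E_{s_2z_2}(y_2)w$. We may assume that $y_1,y_2$ are monomials and that $w$ lies in some $N_\psi\cap\widetilde W[j]$. First let $s_1\ne s_2$. Put $g=X^b$, $\zeta=f(a,b)$ and, for large $k$,
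$$w_k=E_{\zeta^ks_1,z_1}(g^ky_1)E_{\zeta^{-k}s_2,z_2}(g^{-k}y_2)w.$$
By \eqref{st}, $E_{s_1,\zeta^ks_1}(g^{-k})E_{s_2,\zeta^{-k}s_2}(g^k)w_k=w'$. So if $w'\ne0$, all these $w_k$ are nonzero. They lie in a single $\widetilde W[j']$. By \eqref{shift}, $w_k$ is a generalized eigenvector of $\Theta$ with eigenvalue
$$(c+\zeta^ks_1+\zeta^{-k}s_2)(c'+\zeta^{-k}s_1^{-1}+\zeta^ks_2^{-1})$$
for constants $c,c'$. This is a nonconstant Laurent polynomial in $\zeta^k$, so it takes infinitely many values. That contradicts \eqref{theta}.

If $s_1=s_2$, choose another $s\in Qs_1\setminus S$ and a monomial $y\in B^{s_1/s}$. Applying $E_{s_1s}(y)$ to $E_{s_1z_1}(y_1)E_{sz_2}(y^{-1}y_2)w=0$ gives $w'=0$.

The second identity is proved in the same way, using the vectors $E_{z_1,\zeta^ks_1}(y_1g^{-k})E_{z_2,\zeta^{-k}s_2}(y_2g^k)w$. The terms of the eigenvalue that involve $s_1$ or $s_2$ change sign in both factors.
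\end{proof}

\begin{lemma}\label{top}
There are distinct points $s_+,s_-\in\C^*$ such that
$$T=\{w\in N\mid E_{sz}w=0\text{ whenever }z\ne s_+\text{ and }s\ne s_-\}$$
is nonzero.
\end{lemma}

\begin{proof}
Let $v$ be supported on $S$. Consider all vectors of the forms
$$v,\qquad E_{s_+z}(y)v,\qquad E_{z's_-}(y')v,\qquad E_{s_+z}(y)E_{z's_-}(y')v,$$
with $z,z'\in S$ and distinct $s_+,s_-\notin S$. By \eqref{st}, the two factors in the last form commute on $v$. Choose a nonzero vector $w$ of this kind with as many factors as possible. If $s_+$ or $s_-$ does not occur in it, choose that point arbitrarily, subject to the same conditions.

Let $s\notin S\cup\{s_+,s_-\}$. For $z''\in S$ we have $E_{sz''}w=E_{z''s}w=0$. This follows either from maximality, or from Lemma \ref{two} applied to $v$, $E_{z's_-}v$ or $E_{s_+z}v$; the last two vectors are supported on $S\cup\{s_-\}$ and $S\cup\{s_+\}$. The operators $E_{s_+s}$, $E_{ss_-}$ and $E_{ss'}$ with $s'\notin S\cup\{s_+,s_-\}$ also kill $w$, since they kill $v$ and commute with the factors of $w$.

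Finally, let $z_1\ne s_-$ and $z_2\ne s_+$. Any $E_{z_1z_2}(y)$ is a bracket of some $E_{z_1s}$ and $E_{sz_2}$ with $s$ as above. Both kill $w$, so $w\in T$.
\end{proof}

Map $\cU(\fb)$ to $B$, $B^{\rm op}$ and $B\otimes B^{\rm op}$ by sending $y\in\fb$ to $y$, $-y$ and $y\otimes1-1\otimes y$, respectively.

\begin{lemma}\label{ann}
The kernel of one of these three maps annihilates $W$.
\end{lemma}

\begin{proof}
Call the points other than $s_+$ and $s_-$ ordinary.

{\em Step 1: $B^1$ acts on $T$ from both sides.} Let $\fL$ be the Steinberg Lie algebra generated by symbols $E_{sz}(y)$, linear in $y$, with relations \eqref{st}. Give $E_{sz}$ the degree $\omega_s-\omega_z$, where $\omega_s$ is the indicator function of $s$. Each generator is a bracket through any third point of its coset. By the Jacobi identity, $\fL$ is therefore spanned by the generators and its degree zero part $\fL_0$. Moreover $\fL_0$ is spanned by the brackets $[E_{sz},E_{zs}]$ with $\{s,z\}\ne\{s_+,s_-\}$. As $\fL_0$ normalizes each space $E_{sz}(B^{s/z})$, it preserves $T$.

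Let $s,s'\in Qs_+$ be distinct and ordinary, and let $w\in T$. Then
$$[E_{s_+s}(y),E_{ss_+}(y')]w=E_{s_+s}(y)E_{ss_+}(y')w.$$
For a monomial $g\in B^{s'/s}$, write $E_{s_+s}(y)=[E_{s_+s'}(yg^{-1}),E_{s's}(g)]$. Since $E_{s_+s'}E_{ss_+}w=0$ by \eqref{st}, we get
$$E_{s_+s}(y)E_{ss_+}(y')w=E_{s_+s'}(yg^{-1})E_{s's_+}(gy')w.$$
So this vector has the form $\ell_+(yy')w$, for a linear map $\ell_+:B^1\to\End T$ that does not depend on $s$. As $w$ is supported on $\{s_+,s_-\}$, Lemma \ref{two} gives $E_{ss_+}E_{s's_+}w=0$. Hence
\begin{multline*}
E_{s_+s}(y)E_{ss_+}(y')E_{s_+s'}(y_1)E_{s's_+}(y_1')w\\
=E_{s_+s}(y)E_{ss'}(y'y_1)E_{s's_+}(y_1')w=E_{s_+s}(y)E_{ss_+}(y'y_1y_1')w,
\end{multline*}
that is, $\ell_+$ is multiplicative.

Symmetrically, $\ell_-(yy')w=E_{ss_-}(y')E_{s_-s}(y)w$, for ordinary $s\in Qs_-$, defines an antimultiplicative map $\ell_-:B^1\to\End T$. The images of $\ell_+$ and $\ell_-$ commute, since they are given by brackets with disjoint indices. Replace $T$ by a nonzero joint eigenspace of the idempotents $\ell_\pm(1)$, with eigenvalues $\varepsilon_\pm\in\{0,1\}$. It is still $\fL_0$-stable.

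{\em Step 2: a model.} Put $P=B\otimes_{B^1}T\otimes_{B^1}B$, omitting the left factor if $\varepsilon_+=0$ and the right factor if $\varepsilon_-=0$. Let $y\in\fb$ act by left multiplication on the left factor minus right multiplication on the right factor. Let $E_{sz}(y)$ act by the same formula, where the left multiplication is preceded by the projection of the left factor onto $B^{z/s_+}$, and the right multiplication by the projection of the right factor onto $B^{s_-/s}$.

These are the usual actions of matrix units on columns and rows, so \eqref{sum} and \eqref{st} hold on $P$. The copy $1\otimes T\otimes1$ of $T$ is killed by the $E_{sz}$ with $z\ne s_+$ and $s\ne s_-$. By the definition of $\ell_\pm$, the algebra $\fL_0$ acts on it as it does on $T\subset N$.

{\em Step 3: comparison.} Let $Y\subset N\oplus P$ be the $\fL$-submodule generated by the diagonal copy $T'$ of $T$. By \eqref{sum} and $(*)$, it is also a $\fb$-submodule. By the PBW theorem, $Y$ is obtained from $T'$ by applying the $E_{sz}$ with $z=s_+$ or $s=s_-$.

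Put $\gamma=\varepsilon_+\omega_{s_+}-\varepsilon_-\omega_{s_-}$. For a monomial $y$ and $\{s,z\}\ne\{s_+,s_-\}$, the element $[E_{sz}(y),E_{zs}(y^{-1})]$ acts by $\mu(s)-\mu(z)$ on the part of $\fL$ of degree $\mu$, and by $\gamma(s)-\gamma(z)$ on $T'$. So $Y$ is a weight module for these elements, its weights are finitely supported functions $\mu:\C^*\to\Z$, and $Y_\gamma=T'$. Each weight $\mu$ vanishes outside $Qs_+\cup Qs_-$ and has the same sum as $\gamma$ over each coset of $Q$. It also satisfies
\begin{equation}\label{dom}
\sum_{s\in J}\mu(s)\le\varepsilon_+\qquad\text{whenever }s_+\in J,\ s_-\notin J.
\end{equation}

The operators $E_{sz}(y)$ and $E_{zs}(y^{-1})$ generate a copy of $\mathfrak{sl}_2$. They are nilpotent on $\fL$ and on $P$, and by Lemma \ref{two} their squares kill $T\subset N$. So they are locally nilpotent on $Y$. Hence the set of weights of any $\fL$-submodule of $Y$ is stable under the transpositions $(s\ z)$. These generate the group $\Sigma$ of finitary permutations of $\C^*$ that preserve each coset of $Q$.

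Given a weight $\mu$, use $\Sigma$ to make it vanish at $s_+$ and $s_-$. Then \eqref{dom} shows that its positive values have sum at most $\varepsilon_+$. Together with the conditions on the cosets, this forces $\mu=0$ or $\mu\in\Sigma\gamma$.

A submodule of $Y$ whose only weight is $0$ is killed by all $E_{sz}$, and hence by $\fb$. As $\fb$ kills no nonzero vector of $N$, we get $\gamma\ne0$. We also get $Y\cap N=0$, because $Y\cap N$ does not have the weight $\gamma$. So $Y$ embeds in $P$.

The kernel $I$ of one of the three maps kills $P$. Therefore it kills $T'$, and so it kills $T\subset\widetilde W$. Since $I$ is a graded ideal, it kills the homogeneous components of the vectors of $T$. These generate $W$, so $IW=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The modules $B_\pm$ are clearly graded-irreducible. Consider $B_\chi$, and put $\chi_n=\chi f(n,\cdot\,)$. Then $X^m$ sends $X^n$ to $(1-\chi_n(m))X^mX^n$, and $\chi_{n+m}(m)=\chi_n(m)$. So $X^n$ and $X^{n+m}$ generate the same submodule if $\chi_n(m)\ne1$.

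Let $n\ne n'$, with $\chi_n$ and $\chi_{n'}$ both nontrivial. The cosets $n+\ker\chi_n$ and $n'+\ker\chi_{n'}$ do not cover $\Gamma$. Otherwise both kernels would be the same subgroup of index two, which gives $\chi_n=\chi_{n'}$ and $n=n'$. Hence $X^n$ and $X^{n'}$ generate the same submodule. So $B_\chi$ is graded-irreducible if no $\chi_n$ is trivial. In the remaining case, right multiplication by a monomial identifies $B_\chi$ with a shift of the adjoint module $B=\C\oplus\fb$, and the same argument shows that $\fb$ is graded-irreducible.

Now let $W$ be as above, shifted so that $W_0\ne0$. A graded-irreducible module with $W_0\neq0$ is determined by the irreducible $\cU(\fb)_0$-module $W_0$. By Lemma \ref{ann}, $\cU(\fb)_0$ acts through its image $\cA'$ in the degree zero part $\cA$ of $B$, $B^{\rm op}$ or $B\otimes B^{\rm op}$. In the first two cases $\cA=\C$, so $W\cong B_+$ or $W\cong B_-$.

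In the last case $\cA$ is the group algebra of $\Gamma$, with basis $g_m=X^m\otimes(X^m)^{-1}$. So $\dim W_0=1$. For $m\ne0$, the product of $X^m$ and $(X^m)^{-1}$ in $\cU(\fb)$ maps to $2-g_m-g_m^{-1}$. Hence $\cA$ is integral over $\cA'$, and the character of $\cA'$ on $W_0$ extends to a character $g_m\mapsto\chi(m)^{-1}$ of $\cA$. Then $\cU(\fb)_0$ acts on $W_0$ as it does on $1\in B_\chi$. So $W$ is a sub-quotient of $B_\chi$, and it is in the list.
\end{proof}

\section{Proof of Theorem \ref{unbounded}}

Let $q$ be irrational, and let $\phi:\Gamma\to\Z$ be surjective with $f$ torsion on $\Gamma_0=\ker\phi$. We use $\Gamma_1$, $Z_0$, $\tau$ and $\theta$ from Section 2. The rank $\ell$ of $\Gamma_1$ is positive, since $f$ is not torsion on $\Gamma$. Each $B(j)$ is a finitely generated $Z_0$-module, and
\begin{equation}\label{cen}
[X^n,y]=(\theta(n)^j-1)yX^n\qquad(n\in\Gamma_1,\ y\in B(j)).
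\end{equation}
We have $\fb(0)=\fs\oplus(Z_0\cap\fb)$, where $\fs=\Span\{X^n\mid n\in\Gamma_0\setminus\Gamma_1\}$.

Every finite dimensional $\fb(0)$-module $U$ is killed by $\fa_0\fs$ for some cofinite ideal $\fa_0$ of $Z_0$. Indeed, let $y\in\fs$ be a monomial, and choose a monomial $y'\in\fs$ that does not commute with it. For $c,c'\in Z_0$, the element $[c'y'^{-1},[y',cy]]$ is a nonzero multiple of $c'cy$. So the $c$ with $(cy)U=0$ form a cofinite ideal, and finitely many $y$ generate $\fs$ over $Z_0$.

\begin{lemma}\label{loop}
If $U$ is nontrivial and admissible, then $U\otimes\C[\Gamma_0]$ is a finite direct sum of shifts of one graded-irreducible module.
\end{lemma}

\begin{proof}
Let $\Delta$ be the monoid of those $n\in\Gamma_0$ for which some element of $\cU(\fb(0))$ acts on the loop module as $1\otimes e^n$. We claim that there are $n_0\in\Gamma_0$ and a nonzero linear form $g$ on $Z_0$, vanishing on a cofinite ideal, such that $n_0+n\in\Delta$ whenever $g(X^n)\ne0$.

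If $Z_0\cap\fb$ acts nontrivially, take $n_0=0$ and let $g(c)$ be the scalar by which $c-\tau(c)$ acts. Otherwise $\End U$ is spanned by nonempty products of monomials of $\fs$, by Burnside's theorem. Every matrix algebra has a multilinear central polynomial, that is, one whose values are scalars and are not all zero \cite{Ra}. Evaluate it at such products to get a nonzero scalar, and let $n_0$ be their total degree. Let $g(c)$ be the value obtained when one of the monomials is multiplied by $c$. Then $g(1)\ne0$ and $g(\fa_0)=0$. This proves the claim.

Choose a finite set $F_0\subset\Gamma_1$ whose monomials span $Z_0$ modulo the ideal. Every translate of $F_0$ in $\Gamma_1$ has the same property, so it contains some $n$ with $g(X^n)\ne0$. Thus the monoid $\Delta$ lies in no closed half-space, and so it is a subgroup of finite index in $\Gamma_0$.

A graded submodule is therefore determined by finitely many components, and there is a graded-irreducible submodule $T$. The sum of the finitely many submodules $Te^n$ has the form $U'\otimes\C[\Gamma_0]$ for a submodule $U'$ of $U$. So it is the whole loop module.
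\end{proof}

\begin{lemma}\label{qf}
If $U$ is admissible, every level of $L_\phi(U)$ is finite dimensional.
\end{lemma}

\begin{proof}
For each $j\ge1$ we find a cofinite ideal $\fa_j$ such that $B(-j)\fa_j$ kills $U$. Let $\fa$ be as in the definition of admissibility, and put $\fa_1=\fa\cap\fa_0\cap\tau^{-1}(\fa_0)$. For monomials $y\in B(-1)$ and $y'\in B(1)$, and for $c\in\fa_1$,
$$[y',yc]=y'yc-\tau(c)yy'.$$
This lies in $\fa_0\fs$ if $y'y\notin Z_0$, and it equals $(1-\tau)(y'yc)$ otherwise. So it kills $U$, and hence $(yc)U=0$ in $L_\phi(U)$.

Suppose that $\fa_j$ has been found. Let $x=X^a$, where $a\in\Gamma_1$ has infinite order. By \eqref{cen}, the annihilator of $U$ in $B(-j-1)$ is stable under right multiplication by $x$. So for $y\in B(-1)$, $y'\in B(-j)$, $c\in\fa_1$ and $c'\in\fa_j$, it contains
$$[yxc,y'c']-[yc,y'c']x=(\theta(a)^{-j}-1)\,yy'\tau^{-j}(c)c'x.$$
Thus we can take $\fa_{j+1}=\tau^{-j}(\fa_1)\fa_j$.

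The vectors $w$ with $\dim\fb(j)w<\infty$ for all $j\in\Z$ form a submodule. It contains $U$, so it is all of $L_\phi(U)$. The lemma follows by induction on the level.
\end{proof}

\begin{lemma}\label{nec}
Let $W$ be a nontrivial quasifinite $\Gamma$-graded-irreducible $\fb$-module with top level $W(0)$. Then $W(0)$ is a quotient of $U\otimes\C[\Gamma_0]$ for some nontrivial admissible $U$.
\end{lemma}

\begin{proof}
Put $\widetilde W(j)=\prod_{\phi(n)=j}W_n$, so that $\bigoplus_j\widetilde W(j)$ is a $\fb$-module. It suffices to find an admissible submodule $U\subset\widetilde W(0)$. Indeed, sending $u\otimes e^n$ to the component $u_n$ is then a surjection onto $W(0)$. The module $U$ is nontrivial because $W=L_\phi(W(0))$ is.

Each $X^n$ with $0\ne n\in\Gamma_1$ is central in $\fb(0)$, so it acts on $W(0)$ by zero or bijectively. Let $\Delta$ be the subgroup generated by those $n$ for which it is bijective.

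{\em Case 1: $\Delta\ne0$.} We first show that $\Delta$ has rank $\ell$. Otherwise take $a\in\Gamma_1$ of infinite order modulo $\Delta$, and put $x=X^a$. Choose monomials $y\in B(-1)$ and $y'\in B(1)$ such that $y'y=X^n$ with $n\in\Gamma_1$, and $X^n$ is bijective on $W(0)$. Put $y_k=yx^k$ and $y'_k=y'x^k$. Then $[y'_l,y_k]$ kills $W(0)$ if $l+k\ne0$. It is bijective there if $l+k=0$, because $\theta(n)\neq1$.

Fix a nonzero homogeneous $v\in W(0)$, and let $w_k=y_k\cdot(y_{-k}\cdot v)$ for $k\ge1$. Then
\begin{align*}
y'_{-l}\cdot(y'_l\cdot w_k)={}&[y'_{-l},[[y'_l,y_k],y_{-k}]]v\\
&+[y'_{-l},y_{-k}]\cdot[y'_l,y_k]v+[y'_{-l},y_k]\cdot[y'_l,y_{-k}]v.
\end{align*}
As a function of $l$, the first term is a finite linear combination of exponentials. The sum of the other two is nonzero exactly for $l=\pm k$. A combination of exponentials with finite support is zero, so the $w_k$ are linearly independent. But they all have the same degree, which is impossible.

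So there are independent $n_1,\dots,n_\ell\in\Gamma_1$ with each $X^{n_i}$ bijective on $W(0)$. These operators extend to commuting automorphisms of $W=L_\phi(W(0))$, of degrees $n_i$. Their common fixed vectors in $\bigoplus_j\widetilde W(j)$ form a $\fb$-module with finite dimensional levels and nonzero top level. Let $U$ be an irreducible submodule of that top level. By \eqref{cen}, the $c\in Z_0$ with $(yc)U=0$ form an ideal $\fa$, which is cofinite. For $c\in\fa$, the element $c-\tau(c)=[y^{-1},yc]$ kills $U$. So $U$ is admissible.

{\em Case 2: $\Delta=0$.} We have $[\fb(1),\fb(-1)]=\fb(0)$, because $f$ is nondegenerate and the elements of level one generate $\Gamma$. So $W(-1)=\fb(-1)W(0)$ is nonzero. Choose independent $n_1,\dots,n_\ell\in\Gamma_1$. By \eqref{cen}, the actions of $X^{n_i}$ and $(X^{n_i})^{-1}$ on $W(-1)$ compose to the nonzero scalar $(\theta(n_i)-1)(\theta(n_i)^{-1}-1)$. So the common fixed vectors of the $X^{n_i}$ in $\widetilde W(-1)$ form a nonzero finite dimensional $\fb(0)$-module $Y$.

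For $w\in Y$ and $y\in B(1)$ we have
$$0=X^{n_i}\cdot(yw)=(\theta(n_i)-1)(yX^{n_i})w+yw.$$
Hence $\fb(1)Y\subset\widetilde W(0)$ is finite dimensional. It is nonzero, because $\fb(1)$ kills no nonzero vector of $W(-1)$. Any irreducible $\fb(0)$-submodule $U$ of it is killed by $Z_0\cap\fb$, and so is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Lemma \ref{loop} gives the decomposition of the loop module. The module $L_\phi(T)$ is a sub-quotient of $\bigoplus_{n\in\Gamma}L_\phi(U)(\phi(n))\otimes e^n$, so it is quasifinite by Lemma \ref{qf}. It is nontrivial and its degrees lie in a half-space, so it is unbounded by Theorem \ref{bounded}.

Conversely, let $W$ be unbounded, quasifinite and graded-irreducible. Then $\V^0(\C,W)$ is an irreducible $\D$-module in Case (II). Lemmas \ref{half} and \ref{rational} give a surjection $\phi:\Gamma\to\Z$ that is bounded above on the degrees of $W$, with $f$ torsion on its kernel. After a shift, $W=L_\phi(W(0))$. By Lemmas \ref{nec} and \ref{loop}, $W(0)$ is a summand of the loop module of a nontrivial admissible module.
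\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity is Lemma \ref{rational}. Conversely, suppose that $f$ is torsion on a subgroup of rank $d-1$. Then it is torsion on the kernel of some surjection $\phi:\Z^d\to\Z$, and $\phi(R)=0$ as in Lemma \ref{rational}. Let $U=\C$, with $\fs$ acting by zero and $Z_0\cap\fb$ acting through an algebra homomorphism $Z_0\to\C$. This module is nontrivial and admissible. With $T$ as in Theorem \ref{unbounded}, take $M=\V^0(\C,L_\phi(T))$.
\end{proof}

\end{document}
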